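\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\triv}{triv}
\newcommand{\GG}{\hat{G}}
\newcommand{\kk}{\hat{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\titlelabel{\thetitle.\:}

\title{\bfseries Reflections and the commutator length of powers\\ in free products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few commutators suffice to write an $n$th power in a free product, if this power is not conjugate into a factor? Bereznyuk found the exact answer by constructing diagrams on surfaces. We replace his construction by a short computation with involutions. We also prove the matching lower bound, due to Bereznyuk and Klyachko, by counting cycles of two permutations.
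\end{abstract}

\section{Introduction}

Write $[x,y]=x^{-1}y^{-1}xy$, and let $\cl(g)$ be the least number of commutators with product $g$ (infinite if there is no such product). Culler~\cite{Cull81} discovered that $\cl([a,b]^n)\le\fl{n/2}+1$ in every group. Duncan and Howie~\cite{DH91} showed that in a free group no nontrivial $n$th power needs fewer than $\fl{n/2}+1$ commutators. Chen~\cite{Ch18} and, independently, Ivanov and Klyachko~\cite{IK18} extended this to free products of torsion-free groups, for elements not conjugate into a factor. Both papers also contain estimates for factors with torsion.

\begin{definition}
Throughout, $G=\mathop{*}_{j\in J}A_j$ is a free product of at least two nontrivial groups, and $n$ is a positive integer. Let $\GG$ consist of the elements of $G$ that are not conjugate into any $A_j$. Let $N(G)$ be the least order of a nonidentity element of $G$. For $g\in\GG$, let $N(g)$ be the least order of a letter in a cyclically reduced form of $g$. Put
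\begin{gather*}
k(G,n)=\min\{\cl(g^n)\mid g\in\GG\},\qquad
k(G,n,N)=\min\{\cl(g^n)\mid g\in\GG,\ N(g)=N\},\\
\kk(n,N)=\fl{\frac n2}-\fl{\frac nN}+1,\qquad\text{where }\fl{n/\infty}=0.
\end{gather*}
\end{definition}

Note that $g\in\GG$ if and only if $g^n\in\GG$. Bereznyuk and Klyachko~\cite{BK22} proved that $\cl(g^n)\ge\kk(n,N(g))$ for $g\in\GG$, and determined $k(G,n)$ up to an error of one. Bereznyuk~\cite{Ber22} removed the error by proving the following three theorems.

\begin{theorem}\label{main_theorem}
For all $G$ and $n$ as above, $k(G,n)=\kk(n,N(G))$.
\end{theorem}

\begin{theorem}\label{general_theorem}
If $N=N(g)$ for some $g\in\GG$, then $k(G,n,N)=\kk(n,N)$.
\end{theorem}

\begin{theorem}\label{a_t_theorem}
Let $a\ne1$ and $t\ne1$ belong to distinct free factors of $G$, with $\ord(a)\le\ord(t)$. Then $\cl([a,t]^n)=\kk(n,\ord(a))$.
\end{theorem}

The upper bound in~\cite{Ber22} comes from four families of Howie diagrams, assembled by three gluing operations. Further parity cases, the case $\ord(a)=2$ and the case $n<\ord(a)$ are handled separately. The lower bound is quoted there from~\cite{BK22}, where it is derived from Klyachko's car-crash lemma through a cluster lemma and a partition problem. We give new proofs of both bounds, using nothing beyond the standard facts on reduced words in free products.

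For the upper bound we extract a square root $u$ of $[t,a]$ in an extension of index two, and write $u^n$ as a product of involutions. Each use of the relation $a^N=1$ saves two involutions, and two involutions cost one commutator when the product is squared. The ingredients have precedents. It is well known that the square of a product of three involutions is a commutator (see, e.g., \cite{PW17}), and Lemma~\ref{square_lemma} below is the algebraic form of a hyperelliptic double cover. Bounding reflection length by deleting letters is the method of Dyer~\cite{Dy01}, applied to powers of Coxeter elements in~\cite{MP11} and~\cite{Lo24}. To our knowledge, these ideas have not been used for the present problem.

For the lower bound we encode a product of commutators by a permutation, as in Bardakov's formula for free groups (see~\cite{BIF24}). We then count ascents and descents, following Chen~\cite{Ch18}. His count yields the term $\fl{2n/N}$. To obtain the sharp term $2\fl{n/N}$, we split the cycles into two classes and round down in each. This plays the role of the two half-periods in~\cite{BK22}.

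Section~\ref{upper_section} contains the upper bound. It alone replaces the construction of~\cite{Ber22}, so a reader willing to quote~\cite{BK22} can skip Section~\ref{lower_section}, which contains the lower bound. The theorems are deduced in Section~\ref{proof_section}.

\section{Reflections and powers of $[a,t]$}\label{upper_section}

The aim of this section is the following estimate, valid in any group.

\begin{lemma}\label{upper_lemma}
If $a$ and $t$ are elements of a group and $\ord(a)=N$, where $2\le N\le\infty$, then $\cl([a,t]^n)\le\kk(n,N)$.
\end{lemma}

Homomorphisms do not increase commutator length, so it is enough to treat the group $H=\langle a\rangle_N*\langle t\rangle_\infty$. Inverting both generators is an automorphism of $H$, and we form the semidirect product
$$
E=H\rtimes\langle\eps\rangle_2,\qquad \eps a\eps=a^{-1},\quad \eps t\eps=t^{-1}.
$$
Call an element of order two in $E\setminus H$ a \emph{reflection}. Conjugates of reflections are reflections, and all the elements $\eps a^q$ and $\eps t$ are reflections. Put
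$$
s=\eps t,\qquad u=sa,\qquad\text{so that}\qquad u^2=(\eps ta\eps)ta=[t,a].
$$

\begin{lemma}\label{square_lemma}
If $w$ is a product of $2k+1$ reflections, then $w^2$ is a product of $k$ commutators of elements of $H$.
\end{lemma}

\begin{proof}
For $k=0$ we have $w^2=1$. For $k>0$ write $w=xyv$, where $x$ and $y$ are reflections and $v$ is a product of $2k-1$ reflections. Then $yx$ and $xv^{-1}$ lie in $H$, and
$$
[yx,xv^{-1}]\,v^2=xy\cdot vx\cdot yx\cdot xv^{-1}\cdot v^2=xyv\,xyv=w^2.
$$
Apply the induction hypothesis to $v$.
\end{proof}

\begin{lemma}\label{reflection_lemma}
For every integer $n\ge0$, the element $su^n$ is a product of $n+1-2\fl{n/N}$ reflections.
\end{lemma}

\begin{proof}
Inserting a letter $s$ into a product costs one more reflection, since $xsy=(xsx^{-1})xy$. We use induction on $n$, the case $n=0$ being clear.

If $0<n<N$, then $su^n=a(sa)^{n-1}$ arises from $a^n=\eps\cdot\eps a^n$ by inserting $n-1$ letters $s$. This gives $n+1$ reflections.

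If $n\ge N$, then $su^n=a(sa)^{N-2}u^{n-N+1}$ arises by inserting $N-2$ letters $s$ into
$$
a^{N-1}u^{n-N+1}=a^{-1}u^{n-N+1}=u^{-1}(su^{n-N})u.
$$
By induction, this conjugate of $su^{n-N}$ is a product of $n-N+3-2\fl{n/N}$ reflections. Adding $N-2$ gives the required number.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper_lemma}]
Let $k=\kk(n,N)$. Since $[a,t]^n$ is the inverse of $u^{2n}$, it suffices to write $u^{2n}$ as a product of $k$ commutators in $H$.

If $n$ is odd, then $u^n=s\cdot su^n$ is a product of $n+2-2\fl{n/N}=2k+1$ reflections, and Lemma~\ref{square_lemma} applies.

If $n$ is even, then $su^n$ is a product of $2k-1$ reflections, so $(su^n)^2$ is a product of $k-1$ commutators in $H$. From $s=au^{-1}=ua^{-1}$ we get $su^ns=au^na^{-1}$. Hence
$$
u^{2n}=[u^{-n},a^{-1}]\,(su^n)^2,
$$
and $u^{-n}\in H$ because $n$ is even.
\end{proof}

\begin{remark}
The proof produces the commutators explicitly. For $n=N=3$ it gives $u^3=s\cdot asa^{-1}\cdot a^{-1}sa$, and hence the identity $[a,t]^3=[t^{-1}ata,\,at^{-1}at]$ displayed in~\cite{Ber22}. For $N=\infty$ it proves Culler's inequality.
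\end{remark}

\section{Permutations and products of commutators}\label{lower_section}

We now reprove the estimate of~\cite{BK22}.

\begin{lemma}\label{lower_lemma}
If $g\in\GG$, then $\cl(g^n)\ge\kk(n,N(g))$.
\end{lemma}

A \emph{word} is a nonempty sequence $w=x_1\ldots x_M$ of letters, each taken from a specified free factor. Identity letters are allowed. Positions in $w$ are numbered modulo $M$.

\begin{definition}
A permutation $\sigma$ of the positions of $w$ is \emph{admissible} if $x_p$ and $x_{\sigma(p)}$ are taken from the same factor for every $p$. A cycle $(p_1\ldots p_d)$ of such a permutation is \emph{trivial} if $x_{p_1}\ldots x_{p_d}=1$. Define a second permutation by $\sigma'(p)=\sigma(p)-1$, and put
$$
\chi(w,\sigma)=\triv(\sigma)+\cyc(\sigma')-M,
$$
where $\triv$ counts trivial cycles and $\cyc$ counts all cycles. Fixed points count as cycles.
\end{definition}

\begin{lemma}\label{permutation_lemma}
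If a reduced word $w$ represents a nonidentity product of $k$ commutators, then $\chi(w,\sigma)\ge1-2k$ for some admissible $\sigma$.
\end{lemma}

\begin{proof}
First consider the unreduced word $y_1^{-1}z_1^{-1}y_1z_1\ldots y_k^{-1}z_k^{-1}y_kz_k$ for the same element. It consists of $4k$ nonempty blocks, of total length $M$, say. Let $\sigma$ swap each letter of $y_i$ or $z_i$ with its inverse in $y_i^{-1}$ or $z_i^{-1}$. Then $\triv(\sigma)=M/2$. If $p$ is not last in its block, then $\sigma'$ swaps $p$ with $\sigma(p+1)$, which is not last in its block either. These positions give $(M-4k)/2$ cycles of $\sigma'$, and the remaining $4k$ positions give at least one more. Thus $\chi\ge1-2k$.

This word reduces to $w$ by merging adjacent letters from one factor and deleting identity letters. We show that $\sigma$ can be carried through each step without decreasing $\chi$.

To prepare for a step, we may \emph{exchange} the $\sigma$-images of two positions whose letters are taken from one factor. This preserves admissibility and also exchanges their $\sigma'$-images. In each of the two permutations it either splits a cycle or joins two cycles. Two trivial cycles join into a trivial one, so each of $\triv(\sigma)$ and $\cyc(\sigma')$ drops by at most one.

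\emph{Merging $x_p$ and $x_{p+1}$.} If $\sigma(p)\ne p+1$, exchange the images of $p$ and $\sigma^{-1}(p+1)$. This splits off $p$ as a fixed point of $\sigma'$, so $\cyc(\sigma')$ grows by one and $\chi$ does not decrease. Now $\sigma(p)=p+1$, and we merge $p$ with $p+1$ both in the word and in their $\sigma$-cycle. The products along the cycles of $\sigma$ are unchanged, $\sigma'$ just loses the fixed point $p$, and $M$ drops by one. So $\chi$ is unchanged.

\emph{Deleting $x_p=1$.} If $\sigma(p)\ne p$, exchange the images of $p$ and $\sigma^{-1}(p)$. This splits off the trivial cycle $(p)$ and preserves the product along the rest of its cycle, so $\triv(\sigma)$ grows by one and $\chi$ does not decrease. Now $\sigma(p)=p$, and we delete $p$. Both $\triv(\sigma)$ and $M$ drop by one. The $\sigma'$-cycle through $p$ also contains $p-1\ne p$, and it merely skips $p$ afterwards. So $\chi$ is unchanged.
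\end{proof}

\begin{lemma}\label{counting_lemma}
Let $g_1\ldots g_m$ be a cyclically reduced word with $m\ge2$, whose letters have orders at least $N\ge 2$. If $w=(g_1\ldots g_m)^n$, then $\chi(w,\sigma)\le2\fl{n/N}-n$ for every admissible $\sigma$.
\end{lemma}

\begin{proof}
Let $\tau(p)\in\{1,\ldots,m\}$ be the residue of a position $p$ modulo $m$. To each $p$ attach two arrows on the real line:
$$
\text{the $\sigma$-arrow }\ \tau(p)\to\tau(\sigma(p)),\qquad
\text{the $\sigma'$-arrow }\ \tau(p)+\tfrac12\to\tau(\sigma'(p))+\tfrac12.
$$
An arrow $x\to y$ is \emph{rising} if $x<y$ and \emph{falling} if $x\ge y$. Its \emph{class} is \emph{low} if $x+y\le m+1$ and \emph{high} otherwise.

Let the $\sigma$-arrow of $p$ be $i\to j$. The letters $g_i$ and $g_j$ lie in one factor, so $j\not\equiv i+1\pmod m$. There are two kinds of positions.
\begin{enumerate}
\item For $(m-1)n$ positions, $j\ne1$. The $\sigma'$-arrow is $i+\frac12\to j-\frac12$, so the two arrows have the same class. Both are rising if $j\ge i+2$, and both are falling if $j\le i$.
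\item For $n$ positions, $j=1$, and then $i<m$. The $\sigma$-arrow $i\to1$ is low and falling. The $\sigma'$-arrow $i+\frac12\to m+\frac12$ is high and rising.
\end{enumerate}
In particular, no $\sigma'$-arrow has equal endpoints.

The arrows along a cycle of $\sigma$ or $\sigma'$ form a closed walk, with least point $\alpha$ and greatest point $\beta$, say. Call the cycle low if $\alpha+\beta\le m+1$ and high otherwise, and call it \emph{constant} if $\alpha=\beta$. A nonconstant cycle has both a rising and a falling arrow of its own class. Indeed, for a low cycle take arrows by which the walk leaves and returns to $\alpha$; for a high cycle do the same with $\beta$. A constant cycle is a cycle of $\sigma$, and all its arrows are falling and of its own class. If it is trivial, it has at least $N$ arrows, since its product is a power of one letter.

Fix one of the two classes. Let $S$ be the number of positions of the first kind with arrows in this class. Let $Z$ be the number of nonconstant cycles of $\sigma$ and of $\sigma'$ in this class, and $C$ the number of constant trivial cycles in it. By the list above, this class contains exactly
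\begin{itemize}
\item $S$ arrows that are rising $\sigma$-arrows or falling $\sigma'$-arrows;
\item $S+n$ arrows that are falling $\sigma$-arrows or rising $\sigma'$-arrows.
\end{itemize}
Each of the $Z$ cycles has an arrow in both sets, and each of the $C$ cycles has at least $N$ arrows in the second. Therefore
$$
Z\le S,\qquad Z+NC\le S+n.
$$
Adding $N-1$ times the first inequality to the second gives $N(Z+C)\le NS+n$, that is,
$$
Z+C\le S+\fl{n/N}.
$$
(If $N=\infty$, then $C=0$ and the first inequality suffices.) Summing over the two classes, we obtain $\triv(\sigma)+\cyc(\sigma')\le(m-1)n+2\fl{n/N}$. It remains to subtract the length $mn$ of $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower_lemma}]
After conjugation, $g$ is a cyclically reduced word of length at least two. If $g^n$ is a product of $k$ commutators, then Lemmas~\ref{permutation_lemma} and~\ref{counting_lemma} give $1-2k\le2\fl{n/N(g)}-n$. Since $k$ is an integer and $\lceil(n+1)/2\rceil=\fl{n/2}+1$, this means that $k\ge\kk(n,N(g))$.
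\end{proof}

\section{Proofs of the theorems}\label{proof_section}

\begin{proof}[Proof of Theorem~\ref{a_t_theorem}]
The word $a^{-1}t^{-1}at$ is cyclically reduced, so $[a,t]\in\GG$ and $N([a,t])=\ord(a)$. Lemmas~\ref{upper_lemma} and~\ref{lower_lemma} give the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general_theorem}]
Lemma~\ref{lower_lemma} gives $k(G,n,N)\ge\kk(n,N)$. Take a cyclically reduced $g\in\GG$ with $N(g)=N$, a letter $a$ of $g$ of order $N$, and a neighbouring letter $t$. Then $N([a,t])=N$, and $[a,t]^n$ attains the bound by Theorem~\ref{a_t_theorem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_theorem}]
We have $N(g)\ge N(G)$ for all $g\in\GG$, and $\kk(n,N)$ is nondecreasing in $N$. So Lemma~\ref{lower_lemma} gives $k(G,n)\ge\kk(n,N(G))$. Elements of finite order are conjugate into the factors, so some factor contains an element $a$ of order $N(G)$. For any $t\ne1$ in another factor, $[a,t]^n$ attains the bound by Theorem~\ref{a_t_theorem}.
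\end{proof}

\begin{thebibliography}{99}

\bibitem{BIF24}
L.~Bartholdi, S.~O.~Ivanov and D.~Fialkovski, On commutator length in free groups, \emph{Groups Geom. Dyn.} 18 (2024), 191--202.

\bibitem{Ber22}
V.~Yu.~Bereznyuk, Powers with minimal commutator length in free products of groups, arXiv:2206.05795 (2022).

\bibitem{BK22}
V.~Yu.~Bereznyuk and A.~A.~Klyachko, Commutator length of powers in free products of groups, \emph{Proc. Edinburgh Math. Soc.} 65 (2022), 102--119.

\bibitem{Ch18}
L.~Chen, Spectral gap of scl in free products, \emph{Proc. Amer. Math. Soc.} 146 (2018), 3143--3151.

\bibitem{Cull81}
M.~Culler, Using surfaces to solve equations in free groups, \emph{Topology} 20 (1981), 133--145.

\bibitem{DH91}
A.~J.~Duncan and J.~Howie, The genus problem for one-relator products of locally indicable groups, \emph{Math. Z.} 208 (1991), 225--237.

\bibitem{Dy01}
M.~J.~Dyer, On minimal lengths of expressions of Coxeter group elements as products of reflections, \emph{Proc. Amer. Math. Soc.} 129 (2001), 2591--2595.

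\bibitem{IK18}
S.~V.~Ivanov and A.~A.~Klyachko, Quasiperiodic and mixed commutator factorizations in free products of groups, \emph{Bull. London Math. Soc.} 50 (2018), 832--844.

\bibitem{Lo24}
M.~Lotz, Powers of Coxeter elements with unbounded reflection length, arXiv:2406.05218 (2024).

\bibitem{MP11}
J.~McCammond and T.~K.~Petersen, Bounding reflection length in an affine Coxeter group, arXiv:1009.4918 (2010).

\bibitem{PW17}
J.~Paupert and P.~Will, Involution and commutator length for complex hyperbolic isometries, arXiv:1604.02159 (2016).

\end{thebibliography}

\end{document}
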